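\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{prb}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\ab}[1]{\mathbf{#1}}
\newcommand{\ob}[1]{\mathbb{#1}}
\newcommand{\Gam}{\boldsymbol{\Gamma}}
\newcommand{\Del}{\boldsymbol{\Delta}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Cg}{\mathrm{Cg}}
\newcommand{\Int}[2]{I[#1,#2]}
\newcommand{\proj}{\leftrightsquigarrow}
\newcommand{\gen}[1]{\langle #1 \rangle}

\title{Forcing nilpotency in congruence modular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which congruence lattices of finite height force an algebra in a congruence modular variety to be nilpotent. This extends a theorem of Aichinger on finite expanded groups. We also construct finite congruence lattices that force every such algebra to be abelian, although they carry commutator multiplications of arbitrarily large nilpotency class. This shows that the assumption on the height cannot be dropped.
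\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

We study how much of the commutator of an algebra can be read from its congruence lattice. Let $D$ be the class of algebras that generate congruence modular varieties, and for $K \subseteq D$, let $L(K)$ be the class of lattices isomorphic to $\Con(\ab{A})$ for some $\ab{A} \in K$. Following E.~Aichinger \cite{Aic18}, we say that a lattice $\ob{L}$ \emph{forces} a property in $K$ if all $\ab{A} \in K$ with $\Con(\ab{A}) \cong \ob{L}$ have this property. Aichinger described the lattices of finite height in $L(D)$ that force solvability in $D$, and the finite ones that force supernilpotency. For nilpotency, he found a sufficient condition and proved it necessary for congruence lattices of finite expanded groups. In this note we
\begin{enumerate}
\item prove that it is necessary for all lattices of finite height in $L(D)$;
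\item show that the corresponding statements for abelian algebras and for lattices of infinite height are false.
\end{enumerate}

We use the notation of \cite{Aic18}. The sets of completely meet irreducible and completely join irreducible elements of a complete lattice $\ob{L}$ are $M(\ob{L})$ and $J(\ob{L})$. The cover of $\eta \in M(\ob{L})$ is $\eta^+$, and the subcover of $\rho \in J(\ob{L})$ is $\rho^-$. The relation $\Int{\alpha}{\beta} \nearrow \Int{\alpha'}{\beta'}$ between intervals means $\beta \wedge \alpha' = \alpha$ and $\beta \vee \alpha' = \beta'$; it generates the equivalence $\proj$ of \emph{projectivity}. For a prime interval $\Int{\alpha}{\beta}$, written $\alpha \prec \beta$, we put
\begin{align*}
\Gam(\alpha,\beta) &:= \bigvee \{ \eta \in M(\ob{L}) \mid \Int{\eta}{\eta^+} \proj \Int{\alpha}{\beta} \}, \\
\Del(\alpha,\beta) &:= \bigvee \{ \rho \in J(\ob{L}) \mid \Int{\rho^-}{\rho} \proj \Int{\alpha}{\beta} \}.
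\end{align*}
The expansion of $\ab{A}$ by an operation $f$ is denoted by $\ab{A}+f$.

\begin{thm} \label{thm:nil}
Let $\ab{A}$ be an algebra in a congruence modular variety such that $\ob{L} := \Con(\ab{A})$ has finite height. Then the following are equivalent:
\begin{enumerate}
\item \label{it:n1} $\ob{L}$ forces nilpotency in $D$.
\item \label{it:n2} $\ab{A}+f$ is nilpotent for every binary congruence preserving function $f$ of $\ab{A}$.
\item \label{it:n3} $\Gam(\alpha,\beta) = 1$ for all $\alpha \prec \beta$ in $\ob{L}$.
\end{enumerate}
\end{thm}

Neither $\ab{A}$ nor $\ob{L}$ has to be finite. By item~\eqref{it:n2}, the same criterion decides which lattices of finite height in $L(K)$ force nilpotency in $K$, whenever $K \subseteq D$ is closed under adding a binary operation. Examples are the finite algebras in $D$, the algebras with a Mal'cev term, and all expanded groups. For finite expanded groups we recover \cite[Theorem~1.3]{Aic18}. The implication \eqref{it:n3}$\Rightarrow$\eqref{it:n1} is due to Aichinger; the new part is \eqref{it:n2}$\Rightarrow$\eqref{it:n3}.

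The proof also determines centralizers. Let $\ab{A}^c$ be the expansion of $\ab{A}$ by all its congruence preserving functions, and let $(\alpha:\beta)$ be the largest congruence $\zeta$ with $[\zeta,\beta] \le \alpha$. For finite expanded groups, the next result is \cite[Theorem~6.5]{Aic18}.

\begin{thm} \label{thm:cent}
Let $\ab{A}$ be a finite algebra in a congruence modular variety, or an algebra with a Mal'cev term whose congruence lattice satisfies the descending chain condition. Then $(\alpha:\beta)_{\ab{A}^c} = \Gam(\alpha,\beta)$ for all $\alpha \prec \beta$ in $\Con(\ab{A})$.
\end{thm}

A \emph{commutator multiplication} \cite{Cze08} on a complete lattice is a commutative operation $[.,.]$ that distributes over arbitrary joins and satisfies $[x,y] \le x \wedge y$. Its lower central series is given by $\lambda_1 = 1$ and $\lambda_{i+1} = [1,\lambda_i]$. The lattice \emph{forces nilpotent type} if this series reaches $0$ for every commutator multiplication, and it \emph{forces abelian type} if $\lambda_2$ is always $0$. For modular lattices of finite height, forcing nilpotent type is equivalent to condition~\eqref{it:n3} \cite[Theorem~5.16]{Aic18}. Hence by Theorem~\ref{thm:nil}, a lattice of finite height in $L(D)$ forces nilpotency in $D$ if and only if it forces nilpotent type.

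One may hope that this holds for every lattice in $L(D)$, and for each nilpotency class separately. Both would follow if the largest commutator multiplication on such a lattice were always the commutator of some algebra in $D$. Our third result disproves these statements.

\begin{thm} \label{thm:gap}
For every $n \ge 1$, there is a finite expanded group whose congruence lattice $\ob{L}_n$ forces abelianity in $D$ and carries a commutator multiplication with $\lambda_{n+1} \neq 0$. The lattice $\prod_{n \ge 1} \ob{L}_n$ lies in $L(D)$ and forces abelianity in $D$, but it does not force nilpotent type.
\end{thm}

In particular, Problems~8.1 and~8.2 of \cite{Aic18}, which ask for the lattices forcing abelian type and for those forcing abelianity, have different answers, even for finite lattices in $L(D)$. We do not solve these two problems in general.

The closest later work that we know concerns the largest sequence of higher commutator operations on a lattice \cite{Mud19} and the number of congruence preserving expansions of a nilpotent algebra \cite{AH19}. As in \cite[Proposition~3.1]{ALM16} and \cite[Lemma~6.4]{Aic18}, we define the operation that destroys nilpotency piecewise from a unary function of small range. For finite expanded groups, this function comes from the near-ring theory of \cite{Aic06}. In Sections~\ref{sec:prime} and~\ref{sec:range} we obtain it without a group operation and for infinite algebras. Section~\ref{sec:abelian} contains the construction behind Theorem~\ref{thm:gap}, and the three theorems are proved in Section~\ref{sec:proofs}.

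\section{Preliminaries on lattices and commutators} \label{sec:prel}

We collect the known facts that we need. In a modular lattice, an interval projective to a prime interval is prime. We abbreviate the descending chain condition by DCC.

\begin{lem} \label{lem:latt}
Let $\ob{L}$ be an algebraic modular lattice, and let $\alpha \prec \beta$ in $\ob{L}$.
\begin{enumerate}
\item \label{it:l1} There is $\eta \in M(\ob{L})$ with $\Int{\alpha}{\beta} \nearrow \Int{\eta}{\eta^+}$.
\item \label{it:l2} If $\eta \in M(\ob{L})$ and $\omega \not\le \eta$, then $\Int{\eta \wedge \omega}{\eta^+ \wedge \omega} \nearrow \Int{\eta}{\eta^+}$.
\item \label{it:l3} Every $\theta \in \ob{L}$ satisfies $\theta \le \Gam(\alpha,\beta)$ or $\theta \ge \Del(\alpha,\beta)$.
\item \label{it:l4} If $\ob{L}$ has DCC, there is $\rho \in J(\ob{L})$ with $\Int{\rho^-}{\rho} \nearrow \Int{\alpha}{\beta}$, and $\Del(\alpha,\beta) \not\le \eta$ for all $\eta \in M(\ob{L})$ with $\Int{\eta}{\eta^+} \proj \Int{\alpha}{\beta}$.
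\end{enumerate}
\end{lem}
\emph{Proof:} The first three items are contained in \cite[Propositions~4.1 and~4.5]{Aic18}. For~\eqref{it:l4}, take $\rho$ minimal with $\rho \le \beta$ and $\rho \not\le \alpha$. The same choice for $\eta \prec \eta^+$ gives an element below $\Del(\alpha,\beta)$ that is not below $\eta$. \qed

We call an interval $\Int{\alpha}{\beta}$ of congruences \emph{abelian} if $[\beta,\beta] \le \alpha$.

\begin{lem}[{\cite[Lemmas~3.4, 3.5, 5.8]{Aic18}}] \label{lem:comm}
Let $\ab{A} \in D$.
\begin{enumerate}
\item \label{it:c1} Projective intervals of $\Con(\ab{A})$ have the same centralizer, and if one of them is abelian, so is the other.
\item \label{it:c2} If $\alpha \prec \beta$, then $\Gam(\alpha,\beta) \le (\alpha:\beta)$.
\item \label{it:c3} If $\Con(\ab{A})$ has finite height, then $\ab{A}$ is nilpotent if and only if $(\alpha:\beta) = 1$ for all $\alpha \prec \beta$.
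\end{enumerate}
\end{lem}

Every congruence modular variety has a \emph{difference term} $d$. It satisfies $d(x,x,y) = y$, and $d(x,y,y) \equiv x$ modulo $[\theta,\theta]$ whenever $(x,y) \in \theta$. On each class of an abelian congruence, $d$ is the operation $x-y+z$ of an abelian group, and polynomial functions induce affine maps between these classes \cite[Chapter~5]{FM87}. A nilpotent algebra in $D$ has a Mal'cev term $m$, and all its maps $x \mapsto m(x,a,b)$ are permutations \cite[Theorem~6.2, Corollary~7.4]{FM87}.

Supernilpotency is defined through the higher commutators of \cite{Bul01}. For algebras in $D$, a higher commutator lies below each of its arguments and distributes over joins in each argument, and supernilpotency implies nilpotency \cite{Moo18}.

We write $x \mathrel{\theta} y$ for $(x,y) \in \theta$, and $\Cg(x,y)$ for the congruence generated by $(x,y)$.

\section{Abelian prime intervals} \label{sec:prime}

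\begin{lem} \label{lem:ab}
Let $\ab{C} \in D$, let $\Int{\alpha}{\beta}$ be an abelian interval of $\Con(\ab{C})$, and let $c \in C$.
\begin{enumerate}
\item \label{it:a1} If $\Int{\alpha}{\beta} \nearrow \Int{\alpha'}{\beta'}$, then $x/\alpha \mapsto x/\alpha'$ is a bijection from $(c/\beta)/\alpha$ to $(c/\beta')/\alpha'$.
\item \label{it:a2} If $(c,z) \in \beta$ and $(o,u) \in \alpha \vee \Cg(c,z)$, there is a unary polynomial $p$ with $p(c) = o$ and $p(z) \mathrel{\alpha} u$.
\end{enumerate}
\end{lem}
\emph{Proof:} \eqref{it:a1} The map is injective because $\beta \wedge \alpha' = \alpha$. If $x \mathrel{\alpha'} y \mathrel{\beta} z$, then $x \mathrel{\beta} d(z,y,x) \mathrel{\alpha'} z$. Thus $\beta' = \beta \circ \alpha'$, which gives surjectivity.

\eqref{it:a2} The pairs $(p(c)/\alpha, p(z)/\alpha)$, with $p$ a unary polynomial, form a reflexive subuniverse of $(\ab{C}/\alpha)^2$ inside $\beta/\alpha$. Since $d$ is a Mal'cev operation on the classes of $\beta/\alpha$, this relation is a congruence. Hence there is $p_0$ with $p_0(c) \mathrel{\alpha} o$ and $p_0(z) \mathrel{\alpha} u$. We take $p(y) := d(p_0(y), p_0(c), o)$. \qed

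For the rest of this section, we fix $\ab{A} \in D$ and $o \in A$. Let $S$ be the monoid of unary polynomial functions of $\ab{A}$ that fix $o$. For congruences $\alpha \le \beta$, it acts on
\[ N(\alpha,\beta) := (o/\beta)/\alpha. \]
An isomorphism between such $S$-sets is a bijection that commutes with $S$. It preserves the class of $o$, because $S$ contains the constant function with value $o$. By Lemma~\ref{lem:ab}\eqref{it:a1}, projective abelian intervals have isomorphic $S$-sets. The next lemma is a partial converse. Comparing intervals through the action of unary polynomials is a familiar method; see \cite{HM88, Aic06, Bul20}.

\begin{lem} \label{lem:m3}
Let $\Int{\kappa}{\beta_1}$ and $\Int{\kappa}{\beta_2}$ be abelian prime intervals of $\Con(\ab{A})$. If $N(\kappa,\beta_1)$ and $N(\kappa,\beta_2)$ are isomorphic and have more than one element, then $\Int{\kappa}{\beta_1} \proj \Int{\kappa}{\beta_2}$.
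\end{lem}
\emph{Proof:} We may assume $\beta_1 \neq \beta_2$. Then $\beta_1 \wedge \beta_2 = \kappa$, and for $\beta := \beta_1 \vee \beta_2$, the interval $\Int{\kappa}{\beta}$ is abelian and of height $2$. Let $h$ be the isomorphism. We choose $u \in o/\beta_1$ outside $o/\kappa$, and $v$ with $v/\kappa = h(u/\kappa)$. Then $v$ lies in $o/\beta_2$ and outside $o/\kappa$. The element $z := d(u,o,v)$ satisfies $z \mathrel{\beta_1} v$ and $z \mathrel{\beta_2} u$. Therefore $\theta := \kappa \vee \Cg(o,z)$ is below $\beta$, but below neither $\beta_1$ nor $\beta_2$.

Suppose $\theta = \beta$. Lemma~\ref{lem:ab}\eqref{it:a2} yields $p \in S$ with $p(z) \mathrel{\kappa} u$. From $p(v) \mathrel{\beta_1} p(z) \mathrel{\beta_1} o$ and $p(v) \mathrel{\beta_2} o$ we get $p(v) \mathrel{\kappa} o$. From $p(u) \mathrel{\beta_2} p(z) \mathrel{\beta_2} u$ and $p(u) \mathrel{\beta_1} o \mathrel{\beta_1} u$ we get $p(u) \mathrel{\kappa} u$. Thus
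\[ v/\kappa = h(p(u)/\kappa) = p(v)/\kappa = o/\kappa, \]
a contradiction. Hence $\theta$ is a third atom of $\Int{\kappa}{\beta}$, and $\Int{\kappa}{\beta_i} \nearrow \Int{\theta}{\beta}$ for $i = 1,2$. \qed

\begin{lem} \label{lem:sep}
Assume that $\ob{L} := \Con(\ab{A})$ has DCC. Let $\Int{\alpha}{\beta}$ be an abelian prime interval with $|N(\alpha,\beta)| > 1$, and let $\gamma := \Gam(\alpha,\beta)$ and $\delta := \Del(\alpha,\beta)$. Then there is no abelian prime interval $\Int{\varphi}{\chi}$ with $\delta \le \varphi \prec \chi \le \gamma \vee \delta$ and $N(\varphi,\chi) \cong N(\alpha,\beta)$.
\end{lem}
\emph{Proof:} Suppose that $\Int{\varphi}{\chi}$ is such an interval, and choose $\psi \in M(\ob{L})$ with $\Int{\varphi}{\chi} \nearrow \Int{\psi}{\psi^+}$. Since $\delta \le \psi$ and $\chi \not\le \psi$, we have $\gamma \not\le \psi$. Hence there is $\eta \in M(\ob{L})$ with $\Int{\eta}{\eta^+} \proj \Int{\alpha}{\beta}$ and $\eta \not\le \psi$. By Lemma~\ref{lem:latt}\eqref{it:l4}, $\delta \not\le \eta$, and so $\psi \not\le \eta$. For $\kappa := \eta \wedge \psi$, Lemma~\ref{lem:latt}\eqref{it:l2} gives
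\[ \Int{\kappa}{\eta^+ \wedge \psi} \nearrow \Int{\eta}{\eta^+}, \qquad \Int{\kappa}{\eta \wedge \psi^+} \nearrow \Int{\psi}{\psi^+}. \]
The two intervals starting at $\kappa$ are prime and abelian, and their $S$-sets are isomorphic to $N(\alpha,\beta)$. By Lemma~\ref{lem:m3}, they are projective. Thus $\Int{\psi}{\psi^+} \proj \Int{\alpha}{\beta}$. Since $\delta \le \psi$, this contradicts Lemma~\ref{lem:latt}\eqref{it:l4}. \qed

\section{Congruence preserving functions of small range} \label{sec:range}

Let $\ab{T}$ be the subalgebra of $\ab{A}^A$ that consists of the unary polynomial functions of $\ab{A} \in D$. For $x \in A$, evaluation at $x$ is a homomorphism from $\ab{T}$ onto $\ab{A}$. For $\theta \in \Con(\ab{A})$ we put
\[ \theta_x := \{ (s,t) \in T^2 \mid s(x) \mathrel{\theta} t(x) \}. \]
The map $\theta \mapsto \theta_x$ is an isomorphism from $\Con(\ab{A})$ onto the interval $\Int{0_x}{1}$ of $\Con(\ab{T})$, and an interval is abelian if and only if its image is. If $x \mathrel{\theta} y$, then $\theta_x = \theta_y$.

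We first construct polynomials whose range is small on a given finite set.

\begin{lem} \label{lem:local}
Let $\ab{A} \in D$ be such that $\ob{L} := \Con(\ab{A})$ has DCC. Let $\rho \in J(\ob{L})$ be such that $\Int{\rho^-}{\rho}$ is abelian, let $(o,b) \in \rho \setminus \rho^-$, and let $\gamma := \Gam(\rho^-,\rho)$ and $\delta := \Del(\rho^-,\rho)$. Then for each finite $F \subseteq o/(\gamma \vee \delta)$, there is $p \in T$ with
\[ p(o) = o, \qquad p(b) \mathrel{\rho^-} b, \qquad p(F) \subseteq o/\delta. \]
\end{lem}
\emph{Proof:} We may assume $o \in F$. We choose $\eta \in M(\ob{L})$ with $\Int{\rho^-}{\rho} \nearrow \Int{\eta}{\eta^+}$. Then $\eta \le \gamma$ and $(o,b) \in \eta^+ \setminus \eta$. The main step is to prove
\begin{equation} \label{eq:main}
\eta_o \wedge \bigwedge_{x \in F} \delta_x \not\le \eta_b .
\end{equation}
Let $\bar{o}$ be the constant function with value $o$. The pair $(\mathrm{id}, \bar{o})$ shows $\eta_o \not\le \eta_b$. Suppose that \eqref{eq:main} fails. Intersecting $\eta_o$ with one $\delta_x$ at a time, we find $x \in F$ and $\omega \le \eta_o$ with $\omega \not\le \eta_b$ and $\omega \wedge \delta_x \le \eta_b$.

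The congruence $\eta_b$ is completely meet irreducible in $\Con(\ab{T})$, with cover $(\eta^+)_b$. By Lemma~\ref{lem:latt}\eqref{it:l2}, $\Int{\eta_b}{(\eta^+)_b}$ is projective to a subinterval of $\Int{\omega \wedge \delta_x}{\omega}$. By modularity, it is then projective to a subinterval of $\Int{\delta_x}{\omega \vee \delta_x}$. Moreover,
\[ \omega \le \eta_o \le (\gamma \vee \delta)_o = (\gamma \vee \delta)_x . \]
Hence there are $\varphi, \chi \in \ob{L}$ with $\delta \le \varphi \prec \chi \le \gamma \vee \delta$ and
\begin{equation} \label{eq:proj}
\Int{\eta_b}{(\eta^+)_b} \proj \Int{\varphi_x}{\chi_x} \quad \text{in } \Con(\ab{T}).
\end{equation}
In particular, $\Int{\varphi}{\chi}$ is abelian.

The monoid $S$ of Section~\ref{sec:prime} acts on $T$ by $t \mapsto q \circ t$ for $q \in S$. These maps are polynomial functions of $\ab{T}$ that fix $\bar{o}$. Applying Lemma~\ref{lem:ab}\eqref{it:a1} to $\ab{T}$ along the projectivity~\eqref{eq:proj}, we see that the $S$-sets $(\bar{o}/(\eta^+)_b)/\eta_b$ and $(\bar{o}/\chi_x)/\varphi_x$ are isomorphic. Evaluation at $b$ identifies the first with $N(\eta,\eta^+)$, and evaluation at $x$ identifies the second with $N(\varphi,\chi)$. Thus $N(\varphi,\chi) \cong N(\rho^-,\rho)$. This contradicts Lemma~\ref{lem:sep} and proves~\eqref{eq:main}.

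Let $(s,t)$ lie in the left side of~\eqref{eq:main} but not in $\eta_b$. We put $c := t(o)$ and $r(y) := d(s(y),t(y),c)$. Then $r(o) \mathrel{\eta} c$ and $r(F) \subseteq c/\delta$. The elements $s(b)$, $t(b)$, $c$ lie in one $\eta^+$-class, and modulo $\eta$ we have $r(b) = s(b)-t(b)+c \neq c$. Hence $(r(o),r(b)) \in \rho \setminus \rho^-$, and so $\rho^- \vee \Cg(r(o),r(b)) = \rho$. By Lemma~\ref{lem:ab}\eqref{it:a2}, there is $g \in T$ with $g(r(o)) = o$ and $g(r(b)) \mathrel{\rho^-} b$. Then $p := g \circ r$ has the required properties. \qed

To pass to infinite sets, we adapt the argument that shows artinian modules to be linearly compact (cf.\ \cite{Zel53}). A \emph{condition} is a triple $(x,\theta,c)$ in $A \times \Con(\ab{A}) \times A$, and a function $e$ \emph{satisfies} it if $e(x) \mathrel{\theta} c$. A set of conditions is \emph{consistent} if each of its finite subsets is satisfied by a polynomial.

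\begin{lem} \label{lem:compact}
Let $\ab{A}$ have a Mal'cev term, and assume that $\Con(\ab{A})$ has DCC. Then every consistent set $\Sigma$ of conditions is satisfied by a congruence preserving function.
\end{lem}
\emph{Proof:} By Zorn's Lemma, we may assume that $\Sigma$ is a maximal consistent set. We fix $y \in A$. The polynomials satisfying a finite set $\Sigma_0 \subseteq \Sigma$ form a class of the congruence $\bigwedge \{ \theta_x \mid (x,\theta,c) \in \Sigma_0 \}$ of $\ab{T}$. Since the congruences of $\ab{T}$ permute, the values of these polynomials at $y$ form a congruence class $Y(\Sigma_0)$ of $\ab{A}$. The sets $Y(\Sigma_0)$ are directed downwards.

Every congruence class $Y$ is a class of the congruence generated by $Y^2$. Hence a strictly descending chain of congruence classes would give a strictly descending chain of congruences. So there is a smallest set $Y(\Sigma_0)$, and we choose $e(y)$ in it. Then $\Sigma \cup \{(y,0,e(y))\}$ is consistent, and by maximality, $(y,0,e(y)) \in \Sigma$.

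This defines $e$ on $A$. By consistency, $e$ satisfies $\Sigma$ and agrees with a polynomial on each finite set. In particular, it preserves all congruences. \qed

\begin{pro} \label{pro:f}
Let $\ab{A}$ be as in Theorem~\ref{thm:cent}, let $\Int{\alpha}{\beta}$ be an abelian prime interval of $\Con(\ab{A})$, and let $u \in A$. Then there is a binary congruence preserving function $f$ such that the classes of $u$ modulo $(\alpha:\beta)_{\ab{A}+f}$ and modulo $\Gam(\alpha,\beta)$ are equal.
\end{pro}
\emph{Proof:} By Lemmas~\ref{lem:latt}\eqref{it:l4} and~\ref{lem:comm}\eqref{it:c1}, we may assume that the interval is $\Int{\rho^-}{\rho}$ with $\rho$ completely join irreducible. Let $o,b,\gamma,\delta$ be as in Lemma~\ref{lem:local}, and let $U := o/(\gamma \vee \delta)$. Note that $b \in U$ because $\rho \le \delta$. There is a congruence preserving function $e$ with
\[ e(o) = o, \qquad e(b) \mathrel{\rho^-} b, \qquad e(U) \subseteq o/\delta . \]
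For finite $\ab{A}$, this is Lemma~\ref{lem:local} with $F := U$. Otherwise it follows from Lemmas~\ref{lem:local} and~\ref{lem:compact}. We define
\[ f(x,y) := \begin{cases} e(y) & \text{if } x \in u/\gamma \text{ and } y \in U, \\ o & \text{otherwise.} \end{cases} \]
The case distinction is invariant under $\gamma$, so $f$ preserves every $\theta \le \gamma$. Its range lies in $o/\delta$, so it preserves every $\theta \ge \delta$. By Lemma~\ref{lem:latt}\eqref{it:l3}, $f$ preserves all congruences.

Let $\zeta := (\rho^-:\rho)_{\ab{A}+f}$. Then $\gamma \le \zeta$ by Lemma~\ref{lem:comm}\eqref{it:c2}. Suppose $(u,v) \in \zeta \setminus \gamma$. Then $f(v,o) = o = f(v,b)$, and the term condition gives $f(u,o) \mathrel{\rho^-} f(u,b)$. This means $e(o) \mathrel{\rho^-} e(b)$, contradicting $(o,b) \notin \rho^-$. \qed

\section{Lattices forcing abelianity} \label{sec:abelian}

\subsection{Supernilpotent algebras}

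A \emph{splitting pair} of $\ob{L}$ consists of $\delta < 1$ and $\varepsilon > 0$ such that every element is below $\delta$ or above $\varepsilon$. The next result is \cite[Theorem~1.4]{Aic18} when $\ob{L}$ is finite. A variation of the argument in \cite[Lemma~3.3]{AM13} gives it for finite height.

\begin{pro} \label{pro:snp}
A lattice $\ob{L} \in L(D)$ of finite height $h$ forces supernilpotency in $D$ if and only if it has no splitting pair.
\end{pro}
\emph{Proof:} If $\Con(\ab{A})$ has a splitting pair, then $\ab{A}^c$ is not supernilpotent. This is shown in the proof of \cite[Theorem~6.7]{Aic18}, without using finiteness.

Assume that there is no splitting pair, and let $n > h$. We show by downward induction on $k \le n$ that the $n$-ary commutator $[\theta_1,\ldots,\theta_k,1,\ldots,1]$ is $0$ whenever $\varepsilon := \theta_1 \wedge \cdots \wedge \theta_k$ has height at most $n-k$. This is clear if $\varepsilon = 0$, and in particular if $k = n$. If $\varepsilon > 0$, the join of all $\theta \not\ge \varepsilon$ is $1$, since otherwise it would form a splitting pair with $\varepsilon$. We substitute this join for the argument in position $k+1$ and distribute. As $\varepsilon \wedge \theta < \varepsilon$, each joinand is $0$ by the induction hypothesis. The case $k = 0$ gives supernilpotency. \qed

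The following lemma uses a standard argument with absorbing polynomials (cf.\ \cite{AM10}).

\begin{lem} \label{lem:biadd}
Let $\ab{B} \in D$ be supernilpotent and not abelian, with Mal'cev term $m$. Then there are $o \in B$ and a nonconstant binary polynomial $q$ such that $q(x,o) = q(o,x) = o$ for all $x$, and $q$ is additive in each argument with respect to $x+y := m(x,o,y)$.
\end{lem}
\emph{Proof:} By \cite[Corollary~6.10]{AM10}, there are a binary polynomial $c$ and elements $a_1,a_2,b_1,b_2$ with
\[ o := c(a_1,b_1) = c(a_1,b_2) = c(a_2,b_1) \neq c(a_2,b_2). \]
We call a polynomial \emph{absorbing} if its value is $o$ whenever one of its arguments is $o$. Let
\[ c'(x,y) := m(c(x,y),c(x,b_1),o), \quad c''(x,y) := m(c'(x,y),c'(a_1,y),o). \]
Then $c''(a_1,y) = c''(x,b_1) = o$ for all $x,y$, and $c''(a_2,b_2) \neq o$. Substituting the permutations $x \mapsto x+a_1$ and $y \mapsto y+b_1$, we obtain a nonconstant absorbing binary polynomial.

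If the $k$-ary commutator $[1,\ldots,1]$ is $0$, then by its definition, every $k$-ary absorbing polynomial is constant. So there is a nonconstant absorbing polynomial $p$ of largest arity $k \ge 2$. The $(k+1)$-ary polynomial
\[ m\big( p(x+x',\mathbf{z}), \; p(x,\mathbf{z})+p(x',\mathbf{z}), \; o \big) \]
is absorbing, and hence constantly $o$. Since $u \mapsto m(u,v,o)$ is injective, $m(u,v,o) = o$ implies $u = v$. Thus $p$ is additive in its first argument, and likewise in its second. We obtain $q$ by fixing the other arguments so that the result is nonconstant. \qed

\subsection{Lattices of subrepresentations}

Let $\ob{F}$ be a finite prime field. A \emph{representation} consists of finite dimensional $\ob{F}$-spaces $V_1,\ldots,V_k$ and some linear maps $V_r \to V_s$ with $r < s$, called \emph{arrows}. Let $\ab{V}$ be the group $\bigoplus_s V_s$, expanded by the projections onto the summands and by the arrows, which we extend by $0$ on the other summands. The congruences of $\ab{V}$ correspond to its \emph{ideals}, the subspaces $\bigoplus_s U_s$ with $U_s \le V_s$ that are closed under the arrows. The ideal generated by $x$ is denoted by $\gen{x}$. We call a bilinear map $f : V_r \times V_s \to V_t$ \emph{admissible} if $f(x,y) \in \gen{x} \cap \gen{y}$ for all $x,y$.

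\begin{thm} \label{thm:rep}
Assume that $\dim V_s \ge 3$ for all $s$. Then $\Con(\ab{V})$ forces abelianity in $D$ if and only if every admissible bilinear map is zero.
\end{thm}
\emph{Proof:} A nonzero admissible map, extended by $0$ on the other summands, preserves all congruences and yields a nonabelian expansion of $\ab{V}$.

For the converse, we assume that all admissible maps are zero. Let $\ob{L}$ be the ideal lattice of $\ab{V}$. Suppose that it has a splitting pair $(\delta,\varepsilon)$. We choose a nonzero functional $\ell$ on some $V_r$ that vanishes on $\delta \cap V_r$, and a nonzero $e$ in some $\varepsilon \cap V_t$. Then $(x,y) \mapsto \ell(x)\ell(y)e$ is admissible and nonzero. Hence $\ob{L}$ has no splitting pair.

Now suppose that $\ab{B} \in D$ is nonabelian with $\Con(\ab{B}) \cong \ob{L}$. We identify the two lattices. By Proposition~\ref{pro:snp}, $\ab{B}$ is supernilpotent, and we take $m,o,+,q$ from Lemma~\ref{lem:biadd}. From $q$, we will construct a nonzero admissible map.

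Let $\mu_s := \bigoplus_{t \ge s} V_t \in \ob{L}$, with $\mu_{k+1} = 0$. The interval $\Int{\mu_{s+1}}{\mu_s}$ consists of the elements $U \oplus \mu_{s+1}$ with $U \le V_s$. Its top is the join of its atoms, so it is abelian in $\ab{B}$ by Lemma~\ref{lem:comm}\eqref{it:c3}. Therefore $G_s := (o/\mu_s)/\mu_{s+1}$ is an abelian group under $+$. It is a module over the ring of maps induced by the unary polynomials that fix $o$.

The map $\theta \mapsto (o/\theta)/\mu_{s+1}$ is an isomorphism from $\Int{\mu_{s+1}}{\mu_s}$ to the submodule lattice of $G_s$. Indeed, it is an order embedding, because $x \mathrel{\theta} y$ is equivalent to $m(x,y,o) \mathrel{\theta} o$ by the nilpotency of $\ab{B}/\theta$. It maps joins to sums by permutability, and its finite image contains all cyclic submodules by Lemma~\ref{lem:ab}\eqref{it:a2}.

It follows that $G_s$ is a direct sum of $\dim V_s$ copies of a simple module $Y_s$. Thus $G_s \cong W \otimes Y_s$, where $W := \mathrm{Hom}(Y_s,G_s)$ and the tensor product is taken over the division ring $\mathrm{End}(Y_s)$. The submodules of $G_s$ are the $U \otimes Y_s$ with $U$ a subspace of $W$. Since $\dim V_s \ge 3$, the fundamental theorem of projective geometry \cite[Chapter~III]{Bae52} says that the resulting isomorphism between the subspace lattices of $V_s$ and $W$ is induced by a semilinear bijection. So we may identify $G_s$ with $V_s \otimes_{\ob{F}} Y_s$ in such a way that
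\begin{equation} \label{eq:coord}
(o/\theta)/\mu_{s+1} = U \otimes Y_s \quad \text{for } \theta = U \oplus \mu_{s+1}, \; U \le V_s .
\end{equation}

We now choose, in this order, $r$ maximal with $q(o/\mu_r, B) \neq \{o\}$, then $s$ maximal with $q(o/\mu_r, o/\mu_s) \neq \{o\}$, and then $t$ maximal with $q(o/\mu_r,o/\mu_s) \subseteq o/\mu_t$. Let $x \mathrel{\mu_{r+1}} x'$. Since $z \mapsto z+x'$ induces permutations of $\ab{B}$ and of $\ab{B}/\mu_{r+1}$, we have $x = z+x'$ with $z \in o/\mu_{r+1}$. Hence $q(x,y) = q(z,y)+q(x',y) = q(x',y)$. In the same way, for $x \in o/\mu_r$ the value $q(x,y)$ depends only on $y/\mu_{s+1}$. Thus $q$ induces a nonzero biadditive map $\bar{q} : G_r \times G_s \to G_t$. There are $y_1 \in Y_r$, $y_2 \in Y_s$ and a functional $\ell$ on $Y_t$ such that
\[ f(v,w) := (\mathrm{id} \otimes \ell)\big( \bar{q}(v \otimes y_1, w \otimes y_2) \big) \]
is a nonzero map $V_r \times V_s \to V_t$. It is bilinear because $\ob{F}$ is a prime field.

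Let $v \in V_r$ and $\theta := \gen{v}$. Then $\theta \vee \mu_{r+1} = \ob{F}v \oplus \mu_{r+1}$. By~\eqref{eq:coord} and permutability, $v \otimes y_1$ has a representative $x \in o/\theta$. For all $y \in o/\mu_s$ we have $q(x,y) \mathrel{\theta} q(o,y) = o$, and so $q(x,y) \in o/(\theta \wedge \mu_t)$. Since
\[ (\theta \wedge \mu_t) \vee \mu_{t+1} = (\gen{v} \cap V_t) \oplus \mu_{t+1}, \]
equation~\eqref{eq:coord} gives $f(v,w) \in \gen{v}$. Symmetrically, $f(v,w) \in \gen{w}$. Hence $f$ is admissible, a contradiction. \qed

\subsection{The construction}

We start from a join homomorphism between subspace lattices that no linear map can realize. Let $\ob{F} := \ob{F}_5$, $X := \ob{F}^3$ and $J := \ob{F}^2$, and let $\pi : X \to J$ be a linear surjection. Let $\tau$ be an automorphism of the subspace lattice of $J$ that exchanges two of the six one dimensional subspaces and fixes the other four. For $U \le X$, we put $K(U) := \tau(\pi(U))$. Then $K$ preserves sums, and $K(X) = J$. Moreover,
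\begin{equation} \label{eq:nolin}
\text{if $a : X \to J$ is linear and $a(x) \in K(\ob{F}x)$ for all $x$, then $a = 0$.}
\end{equation}
Indeed, $a$ vanishes on the kernel of $\pi$, so $a = a' \circ \pi$. The map $a'$ has four invariant one dimensional subspaces and is therefore a scalar. The two exchanged subspaces force this scalar to be $0$.

Let $P$ be the set of one dimensional subspaces of $X$. For each $p \in P$, we choose a linear map $k_p : X \to J$ with $k_p(p) = K(p)$. Let
\[ E := J \oplus \bigoplus_{p \in P} X/p, \]
and let $a_p : X \to E$ have the component $k_p(x)$ in $J$, the component $x+p$ in $X/p$, and all other components $0$. Let $H(x)$ be the span of $\{ a_p(x) \mid p \in P \}$. For $x \neq 0$, the vector $a_{\ob{F}x}(x)$ spans $K(\ob{F}x)$, and the other vectors $a_p(x)$ are linearly independent modulo $J$. Hence for all $x \in X$,
\begin{equation} \label{eq:H}
H(x) \cap J = K(\ob{F}x).
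\end{equation}

For $n \ge 1$, we define a representation $\ab{V}_n$ with the spaces $X_1,\ldots,X_n$, $T_0,\ldots,T_n$. Each $X_i$ is a copy of $X$, $T_0 := \ob{F}^3$, and $T_i := T_{i-1} \otimes E$. For $1 \le i \le n$, the arrows are
\begin{align*}
T_{i-1} &\to T_i, & y &\mapsto y \otimes j && (j \in J), \\
X_i &\to T_i, & x &\mapsto y \otimes a_p(x) && (y \in T_{i-1},\ p \in P).
\end{align*}
Let $\ob{L}_n$ be the ideal lattice of $\ab{V}_n$. For $x \in X_i$ and $y \in T_i$, we have
\begin{equation} \label{eq:gen}
\gen{x} = \ob{F}x \oplus \bigoplus_{l=i}^n T_{i-1} \otimes H(x) \otimes J^{\otimes (l-i)}, \qquad
\gen{y} = \bigoplus_{l=i}^n \ob{F}y \otimes J^{\otimes (l-i)} .
\end{equation}

\begin{lem} \label{lem:class}
The lattice $\ob{L}_n$ has a commutator multiplication with $\lambda_{n+1} \neq 0$.
\end{lem}
\emph{Proof:} For ideals $\theta$ and $\theta'$, let $\theta * \theta'$ be the ideal generated by the subspaces
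\[ (\theta \cap T_{i-1}) \otimes K(\theta' \cap X_i) \le T_i \qquad (1 \le i \le n). \]
Joins of ideals are componentwise sums, and $K$ preserves sums. So $*$ distributes over joins in both arguments. The arrows $T_{i-1} \to T_i$ show $\theta * \theta' \le \theta$. The arrows $X_i \to T_i$ and the inclusions $K(\ob{F}x) \le H(x)$ show $\theta * \theta' \le \theta'$. Therefore
\[ [\theta,\theta'] := (\theta * \theta') \vee (\theta' * \theta) \]
is a commutator multiplication. Since $\lambda_{i+1} \ge \lambda_i * 1$ and $K(X) = J$, induction gives $\lambda_{i+1} \supseteq T_0 \otimes J^{\otimes i}$ for $0 \le i \le n$. \qed

\begin{lem} \label{lem:noadm}
Every admissible bilinear map of $\ab{V}_n$ is zero.
\end{lem}
\emph{Proof:} We will use repeatedly that a vector space is spanned by the elements outside a proper subspace. We first note a consequence.
\begin{itemize}
\item[($*$)] Let $\sigma : X \to Q$ be linear of rank at least $2$, and let $g : X \times X \to Q$ be bilinear with $g(x,y) \in \ob{F}\sigma(x) \cap \ob{F}\sigma(y)$ for all $x,y$. Then $g = 0$.
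\end{itemize}
This holds because for fixed $x$, the map $g(x,\cdot)$ vanishes outside the proper subspace $\sigma^{-1}(\ob{F}\sigma(x))$.

Let $f$ be admissible. If its target is $X_i$, then by~\eqref{eq:gen} we may assume that both arguments range over $X_i$, and ($*$) with $\sigma = \mathrm{id}$ gives $f = 0$. So let the target be $T_l$. By~\eqref{eq:gen}, we may assume that both arguments range over spaces of index at most $l$. Up to exchanging the arguments, there are three cases.

\emph{Case 1: $y$ ranges over $T_j$, and $x$ over $X_i$ or $T_i$ with $i \le j$.} We fix $x$ and put $Z := \gen{x} \cap T_j$. This is a proper subspace of $T_j$, because $\dim T_i \ge 3$ and, by~\eqref{eq:H}, $H(x') \neq E$ for all $x' \in X$. We have $\gen{x} \cap T_l = Z \otimes J^{\otimes(l-j)}$. For $y \notin Z$, this space meets $\ob{F}y \otimes J^{\otimes(l-j)}$ trivially. Hence $f(x,\cdot) = 0$.

In the other two cases, $x$ ranges over $X_i$. We write $T_l = T_{i-1} \otimes E \otimes E^{\otimes(l-i)}$ and apply arbitrary functionals to the first and the last of these three factors. This turns $f$ into a bilinear map $g$ with $g(x,y) \in H(x)$. It suffices to prove that all values of $g$ lie in $J$, since then $g(\cdot,y) = 0$ for each $y$ by~\eqref{eq:H} and~\eqref{eq:nolin}.

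\emph{Case 2: $y$ ranges over $X_j$ or $T_j$ with $j < i$.} By~\eqref{eq:gen}, $\gen{y} \cap T_l$ is contained in $T_{i-1} \otimes J \otimes E^{\otimes(l-i)}$. Hence $g(x,y) \in J$.

\emph{Case 3: $y$ ranges over $X_i$.} Then $g(x,y) \in H(x) \cap H(y)$. For each $p \in P$, the component of $g$ in $X/p$ satisfies the assumption of ($*$) for the quotient map $\sigma : X \to X/p$. So all these components vanish, and $g(x,y) \in J$. \qed

\section{Proofs for the theorems from Section~\ref{sec:intro}} \label{sec:proofs}

\emph{Proof of Theorem~\ref{thm:nil}:}
\eqref{it:n1}$\Rightarrow$\eqref{it:n2}: The algebra $\ab{A}+f$ lies in $D$ and has the congruence lattice $\ob{L}$.

\eqref{it:n2}$\Rightarrow$\eqref{it:n3}: Choosing a projection for $f$, we see that $\ab{A}$ is nilpotent. Hence it has a Mal'cev term, and its prime intervals are abelian. Let $\alpha \prec \beta$ and $u \in A$, and let $f$ be given by Proposition~\ref{pro:f}. Since $\ab{A}+f$ is nilpotent, Lemma~\ref{lem:comm}\eqref{it:c3} yields $(\alpha:\beta)_{\ab{A}+f} = 1$. So the class of $u$ modulo $\Gam(\alpha,\beta)$ is $A$, which means $\Gam(\alpha,\beta) = 1$.

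\eqref{it:n3}$\Rightarrow$\eqref{it:n1}: This follows from items~\eqref{it:c2} and~\eqref{it:c3} of Lemma~\ref{lem:comm}. \qed

\medskip
\emph{Proof of Theorem~\ref{thm:cent}:}
The algebra $\ab{A}^c$ satisfies the assumptions as well, and we compute all commutators in it. By Lemma~\ref{lem:comm}\eqref{it:c2}, only $(\alpha:\beta) \le \Gam(\alpha,\beta)$ has to be shown.

If $\Int{\alpha}{\beta}$ is not abelian, we choose a completely meet irreducible $\eta$ with $\Int{\alpha}{\beta} \nearrow \Int{\eta}{\eta^+}$. Then $(\alpha:\beta) = (\eta:\eta^+)$ is above $\eta$ and not above $\eta^+$. Thus $(\alpha:\beta) = \eta \le \Gam(\alpha,\beta)$.

If $\Int{\alpha}{\beta}$ is abelian, we apply Proposition~\ref{pro:f} to $\ab{A}^c$ and each $u \in A$. The resulting functions are already operations of $\ab{A}^c$. Hence $(\alpha:\beta)$ and $\Gam(\alpha,\beta)$ have the same classes. \qed

\medskip
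\emph{Proof of Theorem~\ref{thm:gap}:}
The lattice $\ob{L}_n$ forces abelianity in $D$ by Lemma~\ref{lem:noadm} and Theorem~\ref{thm:rep}, and Lemma~\ref{lem:class} provides the commutator multiplication.

Let $\ob{L} := \prod_n \ob{L}_n$. It is the ideal lattice of the group $\bigoplus_n \ab{V}_n$, expanded by the unary operations of all $\ab{V}_n$, each extended by $0$ on the other summands. Thus $\ob{L} \in L(D)$. Let $\ab{B} \in D$ have the congruence lattice $\ob{L}$, and let $\theta_n \in \ob{L}$ be $0$ in coordinate $n$ and $1$ elsewhere. Then $\Con(\ab{B}/\theta_n) \cong \ob{L}_n$, so $\ab{B}/\theta_n$ is abelian. Therefore $[1,1]_{\ab{B}} \le \bigwedge_n \theta_n = 0$. On the other hand, the multiplications of Lemma~\ref{lem:class}, applied coordinatewise, form a commutator multiplication on $\ob{L}$ with $\lambda_i \neq 0$ for all $i$. \qed

\medskip
So for infinite height, forcing nilpotent type is not necessary for forcing nilpotency. The other form of the criterion, condition~\eqref{it:n3} of Theorem~\ref{thm:nil}, is then not sufficient.

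\begin{exa}
Let $\ab{R}_n$ be the ring on $\ob{Z}_{2^n} \times \ob{Z}_2$ with the multiplication $(x,a)(y,b) := (2xy,0)$. Every subgroup is an ideal, and products of $n$ factors are not all zero. The ideal lattice is the union of $n$ copies of $\ob{M}_3$, with consecutive copies sharing a prime interval. So all its prime intervals are projective, and since it has three coatoms, it satisfies condition~\eqref{it:n3}. The ring $\bigoplus_n \ab{R}_n$, expanded by the projections onto the summands, is not nilpotent. Its congruence lattice $\prod_n \Con(\ab{R}_n)$ still satisfies condition~\eqref{it:n3}.
\end{exa}

\section{Open problems}

Lemma~\ref{lem:local} holds for every algebra in $D$ whose congruence lattice has DCC, but the passage to infinite sets in Lemma~\ref{lem:compact} uses permutability. This causes no loss in Theorem~\ref{thm:nil}, because nilpotent algebras have a Mal'cev term. For centralizers, we have not been able to remove the restriction.

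\begin{prb}
Does $(\alpha:\beta)_{\ab{A}^c} = \Gam(\alpha,\beta)$ hold for all prime intervals when $\ab{A} \in D$ is infinite, has no Mal'cev term, and has a congruence lattice of finite height?
\end{prb}

Theorem~\ref{thm:rep} reduces forcing abelianity to a system of linear equations, but only for the lattices considered there.

\begin{prb}
Is there a polynomial time algorithm that, given a finite lattice in $L(D)$, decides whether it forces abelianity in $D$?
\end{prb}

\end{document}
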